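\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{AVALANCHES IN A MEAN FIELD MODEL OF AMORPHOUS PLASTICITY:\\
EXACT FINITE-SIZE EXPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the avalanche exponents of the Lema\^{\i}tre--Caroli model, in which $N$ shear transformation zones interact through the broadly distributed noise of their own flips. The system is prepared in the steady state of the thermodynamic limit and sheared quasi-statically through any fixed strain. We prove that the mean avalanche size is $N^{\alpha+o(1)}$ with $\alpha=\theta/(1+2\theta)$, where $\theta$ is the pseudogap exponent. The size distribution has exponent $3/2$ and is cut off at $N^{2\alpha+o(1)}$. The standard scaling relation $\alpha=\theta/(1+\theta)$ therefore fails in this model. For the 2D quadrupolar noise, $0.125<\alpha<0.133$. The proof treats the $N$-zone dynamics itself, with no closure approximation.
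\end{abstract}

\maketitle

\section{Introduction}

A slowly sheared amorphous solid flows through avalanches of local rearrangements, whose mean size $\langle n\rangle$ grows with the size of the sample. Lema\^{\i}tre and Caroli~\cite{LC} showed that this already happens in a mean-field model, their ``E model'', where each flip gives the $N$ zones independent kicks distributed like the values of an Eshelby field. Their simulations were fitted by $\langle n\rangle\sim N^{0.147}$, while their Fokker--Planck estimate gave $\log N$. They also found that rescaling sizes by $\langle n\rangle$ does not collapse the distribution.

Lin and Wyart~\cite{LW16} later solved the $N=\infty$ master equation near threshold. The density of zones at a distance $x$ from instability vanishes as $x^\theta$, with an explicit, non-universal $\theta$. Finite sizes are usually handled by an extreme value argument~\cite{KLP,LLRW}: the weakest of $N$ zones lies at $x_{\min}\sim N^{-1/(1+\theta)}$, so that stress balance gives
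\begin{equation}\label{eq:old}
\langle n\rangle\sim N\langle x_{\min}\rangle\sim N^{\theta/(1+\theta)} .
\end{equation}
If the size exponent is taken to be $\tau=3/2$, as in Ref.~\cite{LW18}, the cutoff is then $N^{2\theta/(1+\theta)}$.

In two and three dimensions, Eq.~(\ref{eq:old}) has been questioned because simulations show a finite-size plateau in the density at small $x$~\cite{TVM,RR,FJ}. For the mean-field model with Eshelby noise, however, the plateau was expected to have width $1/N$, and $\langle x_{\min}\rangle$ was found numerically to lie outside it~\cite{PS}. For gaussian noise, Jagla~\cite{Jagla} described avalanches as first passages of a random walk to a moving boundary, a picture developed further in Ref.~\cite{PS}. To our knowledge, the finite-size exponents for Eshelby noise have not been derived from the dynamics.

In this article we derive them, and find that they differ from Eq.~(\ref{eq:old}). Section II defines the model and states the result. Section III contains the proof. It writes the dynamics as an obstacle problem, as is done for inverse first-passage problems~\cite{CCCS,EJ}; the related deterministic problem for the half-Laplacian is studied in Ref.~\cite{FRS}. The solution is then compared with its own translates, in the spirit of the sliding method~\cite{BN}. In Section IV we return to the numerical data and discuss what remains open.

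\section{Avalanches in the E model}

\subsection{The model}

We measure strains in units of the threshold strain. A kick is $\xi=\zeta/U$, with $U$ uniform on $[1,N]$ and $\zeta$ independent of $U$. We assume that $\zeta$ is symmetric, that $|\zeta|\le b$, and that $\Pr(|\zeta|\le s)\le Cs$. The kick density is
\begin{equation}\label{eq:Pi}
\Pi(x)=\frac{\E[\zeta;\,|x|<\zeta<N|x|]}{(N-1)x^2}\le\frac{CN}{1+N^2x^2},
\end{equation}
and $\Pi(x)\simeq A/(Nx^2)$ for $1/N\ll|x|\ll1$, with $A=\E[\zeta;\zeta>0]$. The E model has $\zeta=(2/\pi)\cos4\phi$ with $\phi$ uniform, hence $A=2/\pi^2$. The choice $\zeta=\pm2A$ gives the kicks of Ref.~\cite{LW16}.

One signal is delivered per time step. Let $V_k$ be the strain applied up to step $k$. A zone at distance $x_i>0$ from instability is placed at $y_i=V_k+x_i$, so that loading moves the threshold $V_k$ and leaves the zones fixed. Let $Z_k\ge1$ be the number of signals waiting for delivery. Step $k$ of the algorithm of Ref.~\cite{LC} reads:

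{\it (i)} One signal is delivered. Every zone, new ones included, receives an independent kick and moves to $\tilde y_i$.

{\it (ii)} If $Z_{k-1}=1$ and all $\tilde y_i>V_{k-1}$, the avalanche is over and we set $V_k=\min_i\tilde y_i$. We call this a {\it loading step}. Otherwise $V_k=V_{k-1}$.

{\it (iii)} The $q_k$ zones with $\tilde y_i\le V_k$ flip. They are replaced by zones born at $V_k+1$, and
\begin{equation}\label{eq:Z}
Z_k=Z_{k-1}-1+q_k .
\end{equation}

The size $n$ of an avalanche is the number of steps from one loading step to the next.

To specify the initial state, we use the master equation description, in which the threshold advances uniformly by $\omega=v_N/N$ per step. The $N$ sites are then independent renewal processes. There must be one flip per signal on average, so $v_N$ is fixed by requiring the mean lifetime of a zone to be $N$ steps. We take this stationary process, with $V_k=\omega k$, for $k\le0$. We set $Z_0=1$, count step $0$ as a loading step, and apply {\it (i)--(iii)} for $k\ge1$. For $k<0$, $Z_k$ is defined by Eq.~(\ref{eq:Z}) and may be negative.

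As $N\to\infty$, sums of $Nt$ kicks converge to the symmetric L\'evy process $L_t$ with jump density $\E[\zeta;\zeta>|x|]/x^2$. This process has unbounded variation, so its first-passage times are almost surely continuous functions of the path. Lifetimes have uniformly exponential tails on the scale $N$, so their means converge too. Hence $v_N\to v$, the unique solution of
\begin{equation}\label{eq:v}
\E\,\inf\{t:\ 1+L_t-vt\le0\}=1 .
\end{equation}

By Wald's identity, $v_N-1$ is the mean overshoot of the threshold. Lorden's inequality~\cite{Lorden} states that the mean overshoot of a walk with steps $X$, $\E X>0$, is at most $\E X_+^2/\E X$. Taking $X=\omega-\xi$ gives
\begin{equation}\label{eq:vbound}
1\le v\le1+\frac{\E\zeta^2}{2v}.
\end{equation}

\subsection{Results}

Define
\begin{equation}\label{eq:exp}
\theta=\frac1\pi\arctan\frac{\pi A}{v}\in\Big(0,\frac12\Big),
\qquad
\alpha=\frac{\theta}{1+2\theta}.
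\end{equation}
The first formula is that of Lin and Wyart~\cite{LW16}.

{\bf Theorem.} {\it Fix $0\le T_0<T$ and $\varepsilon>0$. Consider the avalanches that start between steps $T_0N$ and $TN$, and let $\langle\cdot\rangle$ denote the average over them. Outside an event whose probability decays faster than any power of $N$:}

{\it (a) The mean size satisfies $N^{\alpha-\varepsilon}\le\langle n\rangle\le N^{\alpha+\varepsilon}$.}

{\it (b) The largest size satisfies $N^{2\alpha-\varepsilon}\le n_{\max}\le N^{2\alpha+\varepsilon}$.}

{\it (c) For $1\le s\le N^{2\alpha-\varepsilon}$, the fraction of avalanches with $n>s$ is $s^{-1/2}$ to within a factor $N^{\varepsilon}$.}

{\it (d) At every step up to $TN$, and for $N^{-1/(1+2\theta)+\varepsilon}\le x\le1$, the number of zones within $x$ of threshold is $Nx^{1+\theta}$ to within a factor $N^\varepsilon$.}

The proof also shows that the strain applied during this interval tends to $v(T-T_0)$. The mean strain between avalanches is therefore
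\begin{equation}\label{eq:xmin}
\langle x_{\min}\rangle=N^{-(1+\theta)/(1+2\theta)+o(1)},
\end{equation}
which is smaller than $N^{-1/(1+\theta)}$ by a power of $N$.

The following picture explains the exponents, although the proof does not rely on it. During an avalanche of $n$ flips, loading is suspended and a layer of width $n/N$ is depleted. This layer supplies a fraction $(n/N)^\theta$ of all flips. The deficit $n(n/N)^\theta$ overtakes the fluctuation $\sqrt n$ at $n\sim N^{2\alpha}$. Below this size the avalanche is a critical branching process, so its mean size is the square root of the cutoff.

\section{Proof of the scaling laws}

\subsection{Scales}

Constants $c,C>0$ do not depend on $N$. An event is {\it negligible} if its probability decays faster than any power of $N$. We write $X\prec Y$ if, for every $\varepsilon>0$, the event $X>N^\varepsilon Y$ is negligible, and $X=O_\prec(Y)$ if $|X|\prec Y$. All estimates are uniform in their indices, so polynomially many of them hold simultaneously.

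Fix a small $\kappa>0$, in particular $\kappa<(1-2\theta)/80$, and put
\begin{equation}
H=\lceil N^{2\alpha+20\kappa}\rceil,\quad h=\frac HN,\quad B=Nh^{1+\theta},\quad
\delta=hN^{-\kappa},\quad z=BN^{-3\kappa}.
\end{equation}
For large $N$,
\begin{equation}\label{eq:scales}
H\le N^{1/2},\qquad N^{10\kappa}\le B/\sqrt H\le N^{20\kappa}.
\end{equation}

Let $K=\lceil(T+1)N\rceil$, and let $W_k=V_k-\omega k$ be the deviation from uniform loading. Let $\G_k$ be the event that
\begin{equation}\label{eq:G}
|W_l-W_{l-j}|\le\delta,\qquad |W_l|\le N^{-1/4},\qquad Z_l\le z
\end{equation}
for all $0\le l\le k$ and $0\le j\le H$. Let $\G'_k$ be the same event with the three bounds doubled. For $k\le0$ both hold trivially.

The main task is to show that the failure of $\G_K$ is negligible. We first derive estimates valid on $\G'_k$, and then use them to prove $\G_k$ by induction on $k$. Throughout,
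\[
\nu_k(y)=\#\{i:\ y_i\le y\text{ after step }k\}.
\]

\subsection{Freely moving zones}

{\it The propagator.} Let $S_s$ be a sum of $s$ kicks. Truncating the kicks at $x$ and using Kolmogorov's inequality gives the first of the bounds
\begin{equation}\label{eq:tails}
\Pr\Big(\max_{l\le s}|S_l|>x\Big)\le\frac{Cs}{Nx},\qquad
\Pr(S_s>x)\ge\frac{cs}{Nx}.
\end{equation}
The second holds for $\max(s,C)/N\le x\le c$. It follows from L\'evy's inequality $\Pr(\max_{l\le s}|\xi_l|>x)\le2\Pr(|S_s|>x)$.

Let $\psi_s$ and $\Psi_s$ be the density and distribution function of $S_s-\omega s$. We set $\Psi_0(u)=\one(u\ge0)$ and $\Psi_s=0$ for $s<0$. With $\nabla$ the forward difference in $s$, and $t=s/N$, we claim that
\begin{equation}\label{eq:kernel}
|\nabla^r\psi_s(u)|\le C\log N\;s^{-r}\frac{t}{t^2+u^2},
\qquad r=0,1,2,\quad 1\le s\le3K .
\end{equation}
For bounded $s$ this follows from Eq.~(\ref{eq:Pi}), since $\Pi$ is bounded by a multiple of a Cauchy density. For larger $s$ we use the characteristic function of one step,
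\[
\chi(p)=\frac{e^{-ip\omega}}{N-1}\,\E\int_{1/N}^1\cos(p\zeta w)\,\frac{dw}{w^2}.
\]
This formula gives $|\chi'|\le C/N$ and $|\chi''|\le C/[N(1+|p|)]+C/N^2$. Together with the tightness and bounded density of $N\xi$, it also gives
\[
|\chi|\le1-c|p|/N\quad(1\le|p|\le N),\qquad
|\chi|\le\min\{1-c,\,C(N/|p|)^{1/2}\}\quad(|p|\ge N).
\]
Hence $|\chi|^s\le C(1+|p|/N)^{-cs}$, and $\int|p/N|^r|\chi|^s\,dp\le CNs^{-1-r}$ once $s$ exceeds a constant.

The transform of $\nabla^r\psi_s$ is $\chi^s(\chi-1)^r$. By these bounds its $L^1$ norm is at most $Cs^{-r}/t$, and that of its second derivative is at most $Cs^{-r}t\log N$. The two norms bound $|\nabla^r\psi_s|$ and $u^2|\nabla^r\psi_s|$, which proves Eq.~(\ref{eq:kernel}).

In particular, $|\nabla\Psi_s(u)|\prec1/(1+|s|)$ for all $u$. For $u\le-1/4$,
\begin{equation}\label{eq:far}
\psi_s(u)\prec\frac{|s|}N,\qquad
|\nabla\psi_s(u)|+|\nabla\Psi_s(u)|\prec\frac1N,\qquad
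|\nabla^2\Psi_s(u)|\prec\frac1{N(1+|s|)} .
\end{equation}
Moreover, $\sup\psi_s$ is nonincreasing in $s$, and $\E|S_j-\omega j|\prec j/N$. So the probability that the drifting walk lies on opposite sides of a given level at times $s$ and $s+j$ is
\begin{equation}\label{eq:cross}
\prec\frac{j}{j+\min(s,N)} .
\end{equation}

{\it Concentration.} We let each zone continue its walk after it flips, as a ghost that affects nothing. For each zone, let $I\in[-1,1]$ be a prescribed function of its birth time, its birth position and its continued path up to step $3K$. Let $\E_0$ be the expectation given the history up to its birth. Then
\begin{equation}\label{eq:conc}
\Big|\sum_{\rm zones}(I-\E_0I)\Big|\prec1+\Big(\sum_{\rm zones}\E_0I^2\Big)^{1/2}.
\end{equation}
The sum runs over the zones born after a given time of polynomial size. Zones present at that time may be included by treating them as newborn.

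To prove this, take $|\mu|\le1$ and form the product, over the zones born so far, of
\[
\E[e^{\mu I}\,|\,\text{history up to }k]\,/\,\E_0e^{\mu I}.
\]
It is a martingale of mean one, because each factor starts at $1$ and is updated by its own independent kick. Since $\E_0e^{\mu I}\le\exp(\mu\E_0I+\mu^2\E_0I^2)$,
\[
\E\exp\Big[\mu\sum(I-\E_0I)-\mu^2\sum\E_0I^2\Big]\le1 .
\]
Markov's inequality, applied to dyadic values of $\pm\mu$, gives Eq.~(\ref{eq:conc}). We may also freeze each factor when its zone flips. By Jensen's inequality, Eq.~(\ref{eq:conc}) then holds with $I$ on the left replaced by its conditional expectation at the flip.

When $I$ refers to the random level $V_k$, we apply Eq.~(\ref{eq:conc}) to all levels of a grid of mesh $1/N$, and then choose a neighbouring grid point.

{\it The initial state.} Let $k_-=-\lceil N\log^2N\rceil$. Lifetimes have exponential tails, so the survival until step $-K$ of a zone born before $k_-$ is negligible. For $j\le K$ and $k_-\le l-j<l\le0$,
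\begin{equation}\label{eq:past}
|Z_l-Z_{l-j}|\prec\sqrt j,\qquad
\sup_y|\nu_0(y)-\nu_{-j}(y-\omega j)|\prec\sqrt j .
\end{equation}
Indeed, both differences are sums of $N$ independent centred terms, one per site. Each term is $O_\prec(1)$, because the number of flips of a site in $K$ steps has a geometric tail.

Each term also has variance $\prec j/N$. In the first case the mean number of flips is $j/N$. In the second, a nonzero term requires a flip or a crossing, and we sum Eq.~(\ref{eq:cross}) over ages, each of which has probability at most $1/N$. Bernstein's inequality then gives Eq.~(\ref{eq:past}). By monotonicity it suffices to take $y$ at the $N$-quantiles of the stationary law and their left limits.

By Eqs.~(\ref{eq:Z}) and (\ref{eq:past}), on $\G'_k$ we may assume that
\begin{equation}\label{eq:births}
\text{any $H$ consecutive steps in $(k_-,k]$ contain between $H/2$ and $2H$ births.}
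\end{equation}

\subsection{The pseudogap}

We show that on $\G'_k$, for $|k|\le K$,
\begin{align}
Nx^{1+\theta}\prec\nu_k(V_k+x)&\prec Nx^{1+\theta} && (h\le x\le1),\label{eq:gap}\\
B(x/h)^2&\prec\nu_k(V_k+x) && (hN^{-4\kappa}\le x\le h).\label{eq:subgap}
\end{align}

{\it Escape probability.} Put $w_\pm=v_N\pm2N^{-\kappa}$, and consider a walk with steps $\xi+w/N$, where $w=w_\pm$. For $0<\beta<1$, dominated convergence in Eq.~(\ref{eq:Pi}) gives, as $x\to0$ and $Nx\to\infty$,
\[
N\big[\E(x+\xi+w/N)_+^\beta-x^\beta\big]
=\beta x^{\beta-1}\big[v-\pi A\cot\pi\beta+o(1)\big].
\]
Here we used the integral of Ref.~\cite{LW16}, in the form
\[
\int_0^\infty\big[(1+u)^\beta+(1-u)_+^\beta-2\big]\frac{du}{u^2}=-\pi\beta\cot\pi\beta .
\]

Given a small $\varepsilon$, there is thus an $x_0<1/4$ such that, on $[C/N,2x_0]$, $x_+^{\theta-\varepsilon}$ is a supermartingale and $x_+^{\theta+\varepsilon}$ a submartingale. Let $Q(x)$ be the probability that the walk started at $x$ leaves $(0,x_0)$ upward. Steps are bounded, so optional stopping gives
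\begin{equation}\label{eq:Q}
cx^{\theta+\varepsilon}\le Q(x)\le Cx^{\theta-\varepsilon},\qquad h\le x\le x_0 .
\end{equation}
For the upper bound, one first shifts the walk up by $C/N$. The event that the exit takes more than $|k_-|/2$ steps is negligible.

On $\G'_k$, summing the increments of $W$ gives, for $l\le k$,
\begin{equation}\label{eq:lines}
V_k-2\delta-w_+\frac{k-l}N\le V_l\le
\min\Big\{V_k,\ V_k+2\delta-w_-\frac{k-l}N\Big\}.
\end{equation}
All births after $k_-$ occur at a height $a=1+o(1)$ above either sloping line. Read backward in time, the height of a path above such a line is the walk just considered. It suffices to treat $x\le x_0/2$.

{\it Upper bound.} A zone counted by $\nu_k(V_k+x)$ stays above the lower line and ends at a height of at most $2x$. Reverse its increments and start them from $2x$. The resulting walk stays positive and, at the age $s$ of the zone, lies in $[a,a+2x]$. It has therefore left $(0,x_0)$ upward, at some time $s'\le s$.

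Given this exit, Eq.~(\ref{eq:kernel}) bounds the probability of lying in that interval by
\[
O_\prec\big(\min\{1,\ x+Nx/(s-s')\}\big).
\]
By Eq.~(\ref{eq:births}), the sum of these bounds over births is $\prec Nx$, whatever $s'$ is. For the indicator $I$ of the path event we thus have $\sum\E_0I\prec NxQ(2x)$. Equations (\ref{eq:conc}) and (\ref{eq:Q}) give the upper bound.

{\it Lower bound.} Start the reversed walk at $V_k+x/4$. Suppose that it stays above the right side of Eq.~(\ref{eq:lines}), and ends at most $x/4$ below the birth position of the zone. Then the zone is alive at step $k$ and lies within $x$ of threshold. We construct such paths in three stages.

The first stage is needed only if $x<8h$. During $cNx$ steps, we ask the walk to stay above $V_k$ and to rise by at least $2h$. By Eq.~(\ref{eq:tails}), these events have probabilities at least $1/2$ and $cx/h$. Both are increasing in the steps, so by Harris' inequality their intersection has probability at least $cx/h$. We discard rises above $1/2$, which have probability $O(x)$.

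The height above the upper sloping line is now at least $\max(h,x/8)$. In the second stage, the walk reaches a height in $[x_0,b+2]$ without crossing that line, within $|k_-|/2$ steps. By Eq.~(\ref{eq:Q}), this has probability at least $c\max(h,x)^{\theta+\varepsilon}$.

The third stage lasts $s\in[c_0N,2c_0N]$ steps, with $c_0$ small. For each such $s$, the walk stays positive and ends in a prescribed interval $J\subset[1/2,3/2]$ with probability at least $c|J|$. To see this, note that $\Pi\ge(c/N)\gamma$, where $\gamma$ is the uniform density on $c_1\le|\xi|\le2c_1$ and $c_1$ is small. With probability bounded below, exactly $j_0$ kicks are drawn from $\gamma$, while the other kicks and the drift never displace the walk by more than $x_0/4$. For a large fixed $j_0$, the $\gamma$-walk kept above $x_0/2$ has a density bounded below on $[1/4,2]$.

By Eq.~(\ref{eq:births}), at least $cN$ births have an age suitable for the third stage. Therefore
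\[
\sum\E_0I\ge cNx\,\min(1,x/h)\,\max(h,x)^{\theta+\varepsilon}.
\]
For small $\varepsilon$ this exceeds a positive power of $N$, by Eq.~(\ref{eq:scales}). Equation (\ref{eq:conc}) completes the proof of Eqs.~(\ref{eq:gap}) and (\ref{eq:subgap}).

\subsection{Long and short flips}

Call a flip {\it long} if it is caused by a kick $\xi\le-\max(x_i,h)$. Call it {\it short} if it is neither long nor the flip of a loading step. Given the past, the number $f_l$ of long flips at step $l$ is a sum of independent Bernoulli variables with parameters at most $C/H$. Its mean is
\begin{equation}\label{eq:lambda}
\lambda_l=\int_h^\infty\nu_{l-1}(V_{l-1}+x)\,\Pi(x)\,dx .
\end{equation}
We work on $\G'_k$, with $0\le k\le K$. By Eq.~(\ref{eq:gap}), $\lambda_l\prec1$ and $f_l\prec1$ for $-K<l\le k+1$. The martingale Bernstein inequality~\cite{Freedman} then gives, for any $j$ consecutive steps in this range,
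\begin{equation}\label{eq:long}
\Big|\sum(f_l-\lambda_l)\Big|\prec\sqrt j .
\end{equation}

To count the other flips, we restart all paths at step $k-2H$. Summing Eq.~(\ref{eq:gap}) over dyadic scales shows that the distances to threshold satisfy
\begin{equation}\label{eq:sum}
\sum_i\frac{h}{h^2+x_i^2}\prec Nh^\theta .
\end{equation}
Consider any time in $[k-H,k]$ and any point within $Ch$ of $V_k$. By Eq.~(\ref{eq:kernel}), the densities of all continued paths at that point add up to $O_\prec(Nh^\theta)$. Zones born after the restart contribute only $O_\prec(Hh)$ to this sum. We draw three consequences.

First, a flip in $(k-H,k]$ that is not long occurs within $Ch$ of $V_k$. By Eq.~(\ref{eq:tails}), a path that visits this region is still within $C'h$ of $V_k$ at step $k$ with probability at least $1/2$. The visiting probabilities thus add up to $O_\prec(B)$. Since each zone flips only once, Eq.~(\ref{eq:conc}) gives
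\begin{equation}\label{eq:near}
\#\{\text{flips in $(k-H,k]$ that are not long}\}\prec B .
\end{equation}

Second, suppose that $V_{k-j}=V_k$, with $0\le j\le H$. A short flip in $(k-j,k+1]$ is then a crossing of this fixed level from a distance of at most $h$. Allowing for the grid, the probabilities of such a crossing in one step add up to
\[
O_\prec\Big(Nh^\theta\int_0^{2h}\min\{1,C/(Nx)\}\,dx\Big)=O_\prec(h^\theta).
\]
Hence
\begin{equation}\label{eq:short}
\#\{\text{short flips in $(k-j,k+1]$}\}\prec1+jh^\theta .
\end{equation}

Third, outside a negligible event,
\begin{equation}\label{eq:onestep}
q_{k+1}\prec1,\qquad |W_{k+1}-W_k|\le\delta .
\end{equation}
The first bound follows from $f_{k+1}\prec1$ and Eq.~(\ref{eq:short}) with $j=0$. For the second, Eq.~(\ref{eq:subgap}) puts a positive power of $N$ zones within $\delta$ of threshold. At least one of them receives a negative kick, so $0\le V_{k+1}-V_k\le\delta$.

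\subsection{Comparison with a shifted history}

{\it The obstacle problem.} Let $\PP g(y)=\E g(y+\xi)$. After the kicks of step $k$, the counting function is $\tilde\nu_k=\PP\nu_{k-1}+\eta_k$, which defines the noise $\eta_k$. The zones that flip are the $q_k$ leftmost ones, so
\[
\nu_k=(\tilde\nu_k-q_k)_++r_k,\qquad r_k(y)=q_k\one(y\ge V_k+1).
\]
By Eq.~(\ref{eq:Z}), the function $m_k=\nu_k+Z_k$ obeys the exact recursion
\begin{equation}\label{eq:obstacle}
m_k=\max\{\PP m_{k-1}+\eta_k+r_k-1,\ Z_k\}.
\end{equation}
The first entry is attained for $y\ge V_k$, and the second for $y\le V_k$.

Let primes denote a translate of this solution in time and space. Choose functions $g_l\ge\eta_l-\eta'_l+r_l-r'_l$, and put $E_k=\sum_{l=1}^k\PP^{k-l}g_l$. Then
\begin{equation}\label{eq:compare}
m_k-m'_k\le E_k+\max\Big\{\sup(m_0-m'_0),\
\max_{1\le l\le k}\Big[Z_l-Z'_l+\sup_{y\le V_l}|E_l(y)|\Big]\Big\}.
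\end{equation}
Indeed, $D_l=m_l-m'_l-E_l$ satisfies $D_l\le\PP D_{l-1}$ for $y>V_l$, and $D_l\le Z_l-Z'_l-E_l$ for $y\le V_l$. The same inequality holds with the two solutions exchanged.

{\it Short shifts.} Let $Z_k^*=\max_{0\le l\le k}Z_l$. We claim that on $\G'_k$, for $0\le k\le K$ and $1\le j\le H$,
\begin{equation}\label{eq:slide}
|m_k(y)-m_{k-j}(y-\omega j)|\le
\begin{cases}
Z_k^*+O_\prec(\sqrt H), & y\le\omega k+\tfrac12,\\
O_\prec(H), & \text{all }y .
\end{cases}
\end{equation}
It will matter that the coefficient of $Z_k^*$ is exactly one.

Take $m'_l(y)=m_{l-j}(y-\omega j)$, with equality in the choice of $g_l$. By Eq.~(\ref{eq:past}), $|m_0-m'_0|\prec\sqrt H$ and $|Z_l-Z'_l|\le Z_k^*+O_\prec(\sqrt H)$. It remains to bound the two parts of $E_k$; the same bounds then hold at earlier steps.

For the noise part, define
\[
M_l(y)=\sum_{\rm zones}(\bar I-\E_0I),\qquad I=\one(\text{continued path at step $l$ is}\le y).
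\]
The sum is over births in $(k_-,l]$, and $\bar I$ is the conditional expectation of $I$ at the earlier of step $l$ and the flip. Checking zone by zone gives $M_l=\PP M_{l-1}+\eta_l$ for $l>-K$. The noise part of $E_k$ is therefore
\[
M_k-M'_k-\PP^k(M_0-M'_0).
\]

We apply the frozen form of Eq.~(\ref{eq:conc}) to the difference of the indicators that define $M_l$ and $M'_l$. By Eqs.~(\ref{eq:cross}) and (\ref{eq:births}), its second moments add up to $O_\prec(H)$. We also apply it to $I$ itself, the number of births being $O_\prec(N)$. This gives
\begin{equation}\label{eq:noise}
\sup_y|M_l-M'_l|\prec\sqrt H\quad(0\le l\le k),\qquad
\sup_y|M_l|\prec\sqrt N\quad(-K\le l\le k).
\end{equation}
The suprema reduce to a polynomial grid. This is because $M_l$ vanishes for $|y|>N^2$, and differs from the monotone function $\tilde\nu_l$ by a function with a polynomial Lipschitz constant.

For the birth part, put $u=y-\omega k-1$ and $\Gamma_s=\Psi_s-\Psi_{s-j}$. It equals
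\begin{align*}
R_k&=\sum_{l=1}^k\big[q_l\Psi_{k-l}(u-W_l)-q_{l-j}\Psi_{k-l}(u-W_{l-j})\big]\\
&=\sum_{l=1}^kq_l\Gamma_{k-l}(u-W_l)-\sum_{l=1-j}^0q_l\Psi_{k-l-j}(u).
\end{align*}
Since $q_l\prec1$ and $|\Gamma_s|\prec j/(j+s)$, we have $|R_k|\prec H$ for all $u$.

The expression vanishes if $q\equiv1$ and $W\equiv0$. Subtracting that case gives
\[
R_k=\sum_{l=1}^kq_l\big[\Gamma_{k-l}(u-W_l)-\Gamma_{k-l}(u)\big]
+\sum_{l=1}^k(q_l-1)\Gamma_{k-l}(u)-\sum_{l=1-j}^0(q_l-1)\Psi_{k-l-j}(u).
\]
For $u\le-1/2$ we can use Eq.~(\ref{eq:far}). The derivative of $\Gamma_s$ is $O_\prec(h)$, so the first sum is $O_\prec(HN^{-1/4})$. In the other two we write $q_l-1=Z_l-Z_{l-1}$ and sum by parts. They are $O_\prec(zh)$ and $O_\prec(\sqrt H)$. By Eq.~(\ref{eq:scales}), all three are $O_\prec(\sqrt H)$, which proves Eq.~(\ref{eq:slide}).

{\it The branching ratio.} We deduce that on $\G'_k$,
\begin{equation}\label{eq:critical}
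|\lambda_{k+1}-1|\prec h^\theta .
\end{equation}
In Eq.~(\ref{eq:lambda}) for $\lambda_{k+1}$, replace $\nu_k(y)$ by $\nu_{k-j}(y-\omega j)$. By Eq.~(\ref{eq:slide}), the error is $O_\prec(z/H+h)$. Next replace $V_k-\omega j$ by $V_{k-j}$, a shift of at most $2\delta$. By Eq.~(\ref{eq:sum}) at step $k-j$, the error is $O_\prec(\delta h^{\theta-1})$. Thus $|\lambda_{k+1}-\lambda_{k+1-j}|\prec h^\theta$ for $j\le H$.

On the other hand, Eqs.~(\ref{eq:Z}), (\ref{eq:long}) and (\ref{eq:near}) show that the sum of $\lambda_l$ over $(k-H,k]$ is $H+O_\prec(B)$. Since $B/H=h^\theta$, Eq.~(\ref{eq:critical}) follows.

\subsection{Regularity of the loading}

Assume $\G_{k-1}$, with $1\le k\le K$. By Eq.~(\ref{eq:onestep}), $\G'_k$ holds, so all the estimates above are available. We now recover the three bounds of Eq.~(\ref{eq:G}) at step $k$, outside a negligible event.

{\it (a) Increments of $W$.} Suppose that $W_k-W_{k-j}>\delta$. At $y=V_k$ we have $\nu_k(y)=0$, whereas Eq.~(\ref{eq:subgap}) gives
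\[
BN^{-2\kappa}\prec\nu_{k-j}(V_{k-j}+\delta)\le\nu_{k-j}(y-\omega j).
\]
By Eq.~(\ref{eq:slide}), the two counts differ by $O_\prec(z)=O_\prec(BN^{-3\kappa})$, a contradiction. If $W_k-W_{k-j}<-\delta$, the same argument applies at $y=V_{k-j}+\omega j$.

{\it (b) Waiting signals.} Suppose that $Z_k>z$, so that $Z_k=Z_k^*$. Let $k-j$ be the last loading step. Then $Z_{k-j}=1$ and $V_k=V_{k-j}$. By {\it (a)}, $V$ cannot be constant for $H$ steps, so $j<H$.

If $j\le HN^{-4\kappa}$, Eqs.~(\ref{eq:long}), (\ref{eq:short}) and (\ref{eq:critical}) give
\[
Z_k\prec\sqrt j+jh^\theta\prec BN^{-4\kappa},
\]
which contradicts $Z_k>z$.

If $j>HN^{-4\kappa}$, we evaluate Eq.~(\ref{eq:slide}) at $y=V_k+\omega j$:
\[
Z_k+\nu_k(V_k+\omega j)-1\le Z_k+O_\prec(\sqrt H).
\]
The terms $Z_k$ cancel. Equation (\ref{eq:subgap}) then gives $BN^{-8\kappa}\prec\sqrt H$, which contradicts Eq.~(\ref{eq:scales}).

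{\it (c) Size of $W$.} Put $\delta_1=N^{-1/3}$ and $N_1=\lceil N^{11/12+\kappa}\rceil$. Suppose that $|W_l|\le a\le N^{-1/4}$ for $l\le k_1$. We show that $|W_l|\le a+\delta_1$ for $l\le\min(k,k_1+N_1)$. Iterating from $a=0$ then gives $|W_k|\le\delta_1(K/N_1+1)\le N^{-1/4}$.

Let $k_2$ be a first violation, and suppose that $W_{k_2}>a+\delta_1$. Up to that step, $|W_l|\le a+2\delta_1$. We compare with
\[
m'_l(y)=m_{l-K}(y-\omega K-a),
\]
a uniformly loaded history with threshold $\omega l+a$. The birth terms satisfy
\[
r'_l-r_l\le(q'_l-q_l)\one(y\ge\omega l+a+1)
+q_l\one(l>k_1)\one(0\le y-\omega l-a-1<2\delta_1).
\]

We propagate the right side with $\PP$, and evaluate it at most $1/2$ above the line $\omega l$. The first term contributes $O_\prec(\sqrt N)$, by summation by parts. By the first bound of Eq.~(\ref{eq:far}), the second contributes $O_\prec(\delta_1N_1^2/N)=O_\prec(N^{1/2+2\kappa})$. The noise and the differences $Z'_l-Z_l$ are $O_\prec(\sqrt N)$, by Eqs.~(\ref{eq:past}) and (\ref{eq:noise}). Since $a\ge0$, we also have $m'_0-m_0\prec\sqrt N$.

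Equation (\ref{eq:compare}), with the solutions exchanged, thus gives $\nu'_{k_2}(V_{k_2})\prec N^{1/2+2\kappa}$. But $V_{k_2}$ exceeds the primed threshold by at least $\delta_1$, so Eq.~(\ref{eq:gap}) gives $N^{(2-\theta)/3}\prec\nu'_{k_2}(V_{k_2})$. This is impossible for our choice of $\kappa$.

If instead $W_{k_2}<-a-\delta_1$, we replace $a$ by $-a$ in $m'$ and bound $m-m'$. The interval of length $2\delta_1$ now lies just below $\omega l-a+1$. The same contradiction arises at $y=\omega k_2-a$.

This closes the induction, so the failure of $\G_K$ is negligible. In particular, every avalanche considered in the theorem has
\begin{equation}\label{eq:max}
n\le H,
\end{equation}
and Eq.~(\ref{eq:gap}) proves part (d).

\subsection{Avalanche sizes}

Put $d=h^\theta N^\kappa$. Outside a negligible event, $|\lambda_l-1|\le d$ at every step, and the first $j$ steps of any avalanche contain at most $N^\kappa+jd$ short flips. We may treat these bounds as holding always. To do so, replace $f_l$ by independent Poisson variables of mean one once the first bound fails, and discard short flips once the second fails. This changes the avalanches only on a negligible event.

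Count steps from the start of an avalanche. As long as it lasts, $Z$ lies between
\[
Y_j^-=1+\sum_{l\le j}(f_l-1)\qquad\text{and}\qquad Y_j^+=Y_j^-+N^\kappa+jd .
\]
Thus $n>s$ if $Y^-$ stays positive for $s$ steps, and only if $Y^+$ does. The increments of both walks are at least $-1$. Given the past, they have mean at most $2d$ in modulus, variance in $[1/2,2]$, and bounded exponential moments.

Let $1\le s\le s_1=h^{-2\theta}N^{-6\kappa}$ and $Y_*=2N^\kappa\sqrt s$, so that $dY_*\to0$. For either walk, let $\sigma$ be the exit time from $(0,Y_*)$, and $\pi_*$ the probability of an upward exit. Overshoots beyond $2Y_*$ contribute negligibly. Optional stopping for $Y^2$ and $Y$ gives
\[
\E\sigma\le4\E Y_\sigma^2\le C(1+Y_*^2\pi_*),\qquad
|\E Y_\sigma-Y_0|\le2d\,\E\sigma=o(1+Y_*\pi_*).
\]
It follows that $cY_0/Y_*\le\pi_*\le CY_0/Y_*$ and $\E\sigma\le CY_0Y_*$.

The probability of staying positive for $s$ steps is at most $\pi_*+\E\sigma/s$. It is at least $\pi_*/2$, by Kolmogorov's inequality applied after an upward exit. Hence, for every avalanche,
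\begin{equation}\label{eq:tail}
cN^{-\kappa}s^{-1/2}\le\Pr(n>s\,|\,\text{history up to its start})\le CN^{2\kappa}s^{-1/2}.
\end{equation}

By Eq.~(\ref{eq:max}), the interval contains at least $cN/H\ge cN^{1/2}$ avalanches, while $s_1\le N^{1/2}$. The conditional probabilities in Eq.~(\ref{eq:tail}) therefore add up to at least a positive power of $N$. By the martingale Bernstein inequality, the observed fraction $F(s)$ of avalanches with $n>s$ obeys the same bounds, with different constants.

Finally, $\langle n\rangle=\sum_{s\ge0}F(s)$, where $F$ is nonincreasing and vanishes for $s\ge H$. Therefore
\[
cN^{-\kappa}\sqrt{s_1}\le\langle n\rangle\le CN^{2\kappa}\big(\sqrt{s_1}+H/\sqrt{s_1}\big),
\qquad s_1\le n_{\max}\le H .
\]
Both $s_1$ and $H$ equal $N^{2\alpha+O(\kappa)}$. Since $\kappa$ is arbitrarily small, parts (a), (b) and (c) follow. $\square$

\section{Discussion}

\subsection{Comparison with numerical results}

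For the quadrupolar noise, $\pi A=2/\pi$ and $\E\zeta^2=2/\pi^2$. Equation (\ref{eq:vbound}) gives $1\le v<1.093$, hence
\begin{equation}
0.167<\theta<0.181,\qquad 0.125<\alpha<0.133 .
\end{equation}
The exponent $0.147$ fitted in Ref.~\cite{LC} lies above this interval. It falls within the range $0.143$--$0.153$ of $\theta/(1+\theta)$, so those data alone would seem to support Eq.~(\ref{eq:old}). The theorem, however, is asymptotic and allows slowly varying prefactors. Over the simulated sizes, $250\le N\le32000$, a difference of $0.02$ in the exponent changes $\langle n\rangle$ by only about $10\%$. A sharper test would use a larger noise amplitude, since the two predictions tend to $1/4$ and $1/3$ as $\theta\to1/2$.

The theorem accounts for the absence of collapse noted in Ref.~\cite{LC}. The cutoff scales as $\langle n\rangle^2$, and parts (b) and (c) give $\langle n^2\rangle/\langle n\rangle^2=N^{\alpha+o(1)}$. It also shows that $\alpha<1/4$ for every kick law of the form (\ref{eq:Pi}). No choice of amplitude or angular dependence can therefore produce the exponent close to $1/2$ found in 2D molecular simulations~\cite{ML}.

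\subsection{Scope of the result}

We have taken $N\to\infty$ at a fixed, arbitrary strain, starting from the steady state of the master equation. We expect the same exponents when the infinite-strain limit is taken first. Proving this would require control of the relaxation from arbitrary initial states, which we have not obtained. Nor have we determined the factors $N^{o(1)}$ or the shape of the cutoff.

Part (d) establishes the pseudogap down to the scale $N^{-1/(1+2\theta)}$, which is the strain released by the largest avalanches. Equation (\ref{eq:old}) extrapolates it to the much smaller scale $N^{-1/(1+\theta)}$. Equation (\ref{eq:xmin}) is instead what one obtains if, at loading steps, the density levels off below the first scale. This suggests that a wide plateau, like that seen in finite dimensions~\cite{TVM,RR,FJ}, can arise from intermittent loading alone, without spatial correlations. Finding the density profile inside this layer is the natural next step.

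\end{document}
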